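\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}

\title{Ulrich bundles on curves over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a flat projective curve with geometrically reduced fibres over an arbitrary commutative ring carries an Ulrich sheaf, and that every regular arithmetic surface carries an Ulrich bundle. For smooth curves with a section, rank two suffices over a ring of dimension one, and the rank needed in the worst case grows linearly with the dimension of the ring. We deduce determinantal and pfaffian formulas over the integers for Chow forms of curves.
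\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring and let $X\subset\PP^N_R$ be a closed subscheme, flat and finitely presented over $R$, with fibres of pure dimension $n$. An \emph{Ulrich sheaf} on $X$ is a finitely presented sheaf $E$ with support $X$, flat over $R$, such that $H^i(X,E(-j))=0$ for all $i$ and $1\le j\le n$. By base change, this vanishing is equivalent to the same vanishing on every fibre. A locally free Ulrich sheaf is an \emph{Ulrich bundle}.

Over a field, Eisenbud, Schreyer and Weyman showed that an Ulrich sheaf expresses a power of the Chow form of $X$ as a determinant, and asked whether one always exists \cite{ES03}. The answer is positive for curves \cite{ES03}, for complete intersections \cite{HUB}, for sufficiently ample embeddings of smooth surfaces \cite{CH20} and for smooth surfaces in positive characteristic \cite{Pi}. Anghel has recently found complex surfaces for which it is negative \cite{An}. Over a general base, Krashen and Lieblich related Ulrich bundles to the representations of the Clifford algebra of a finite morphism \cite{KL}, and Mondal and Mukherjee studied relative hypersurfaces \cite{MM}. Oscari proved that ternary forms of degree at most $25$ are linear pfaffians over any ring \cite{Os}; for smooth plane curves over an algebraically closed field see \cite{Bea00}.

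As far as we know, the existence problem over a ring has remained open even for smooth curves. Here one looks for a flat sheaf without cohomology. On a single curve over an algebraically closed field, a general line bundle of degree $g-1$ will do. In a family, the sheaves with cohomology form a divisor, so a general choice fails on some fibres: one needs a theta function to take a \emph{unit} value. In this note we solve the problem for all curves with geometrically reduced fibres. We first construct a sheaf with a few sections and no $H^1$, which only requires avoiding a subset of large codimension. We then remove these sections by solving linear equations. We do not treat fibres of higher dimension.

\medskip

In Section \ref{sec:existence} we prove existence over an arbitrary ring, Theorem \ref{thm:existence}. Over an excellent Dedekind domain the hypothesis on the fibres can be dropped, Corollary \ref{cor:arithmetic}. The same method extends Faltings' theorem on cohomologically orthogonal bundles to stable bundles over any ring, Proposition \ref{prop:faltings}. Section \ref{sec:small} deals with small ranks. We remove the bound on the degree in Oscari's theorem (Proposition \ref{prop:plane}), and we construct Ulrich bundles of rank $2\dim R$ on curves with integral Gorenstein fibres and a section in the smooth locus (Theorem \ref{thm:small}). In Section \ref{sec:lower} we show that existence fails over a projective base (Proposition \ref{prop:kodaira}) and that the bound $2\dim R$ is optimal up to a constant factor (Theorem \ref{thm:lower}). Section \ref{sec:chow} contains the application to Chow forms.

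\medskip

\noindent
{\bf Notation.} A \emph{curve over $R$} is a flat, finitely presented closed subscheme $X\subset\PP^N_R$ whose fibres $X_s$ have pure dimension one. When we call the fibres reduced, connected or integral, we refer to the geometric fibres. A sheaf $F$ is \emph{acyclic} if $H^0(F)=H^1(F)=0$; thus $E$ is Ulrich if it is flat, has support $X$, and $E(-1)$ is acyclic. Projective modules are finitely generated, and $P^*$ is the dual of $P$. If the fibres are reduced, the relative dualizing sheaf $\omega$ is flat over $R$ and commutes with base change, and it is invertible when the fibres are Gorenstein. If moreover $G$ is a vector bundle with $H^1(X_s,G)=0$ for all $s$, then $H^0(G)$ is projective and commutes with base change, and duality gives
\begin{equation}\label{eq:duality}
H^0(\omega\otimes G^*)=0,\qquad H^1(\omega\otimes G^*)=H^0(G)^*.
\end{equation}

\section{Existence of Ulrich sheaves}
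\label{sec:existence}

In this section we construct Ulrich sheaves with no restriction on the rank. General choices over a ring will be made by means of the following theorem of Gabber, Liu and Lorenzini.

\begin{thm}[{\cite[Theorem 2.1]{GLL}}]
\label{thm:GLL}
Let $R$ be a noetherian ring and let $T\subset\mathbb A^n_R$ be a finite union of constructible subsets of dimension less than $n$. Assume that for every $s\in\Spec R$ the fibre $\mathbb A^n_{k(s)}$ has a $k(s)$-rational point outside $T$. Then some section of $\mathbb A^n_R\to\Spec R$ is disjoint from $T$.
\end{thm}

A constructible subset has dimension less than $n$ as soon as it has codimension greater than $\dim R$ in every fibre. We shall apply the theorem to subsets of the vector bundle associated with a projective module. To do so, we pull them back by a surjection from $R^n$; this changes neither the codimension in the fibres nor the existence of rational points in the complement.

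We begin with a statement of linear algebra. Let $A$, $B$, $M$ be projective $R$-modules, with $A$ and $B$ of constant ranks $a,b\ge1$. We call a pairing $\mu:A\otimes B\to M$ \emph{stable} if, for every homomorphism from $R$ to an algebraically closed field $k$ and all nonzero subspaces $U\subset A_k$ and $U'\subset B_k$ with $\mu(U,U')=0$, we have
\begin{equation}\label{eq:stable}
\frac{\dim U}{a}+\frac{\dim U'}{b}<1 .
\end{equation}
This says that the representation $M_k^*\otimes A_k\to B_k^*$ of the Kronecker quiver is stable in the sense of King \cite{Ki}. Taking $U=A_k$, we see that $M^*\otimes A\to B^*$ is then surjective. For projective modules $P$ and $Q$, an element $\varphi\in M^*\otimes\Hom(P,Q)$ induces a map
\[
\Phi_\varphi:A\otimes P\to B^*\otimes Q.
\]
Over an algebraically closed field, the next lemma is a case of the description of quiver semi-invariants by determinants \cite{DW}, \cite{SV}.

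\begin{lem}
\label{lem:linear}
Let $R$ be a noetherian ring of finite dimension and let $\mu$ be a stable pairing. Then there are projective modules $P$, $Q$ of constant positive rank and an element $\varphi\in M^*\otimes\Hom(P,Q)$ such that $\Phi_\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
Put $\delta=\dim R$, and
\[
c=b+\delta,\qquad m=abc,\qquad \nu=\delta+ma(bc+ma),\qquad P=(B^*)^{\oplus(\nu+c)},\qquad Q_0=A^{\oplus\nu}.
\]
The ranks of $P$ and $Q_0$ are $p=b(\nu+c)$ and $q=a\nu$, so $ap-bq=m$. Over a field, we call $\varphi\in M^*\otimes\Hom(P,Q_0)$ \emph{good} if
\begin{enumerate}
\item[(i)] $\Phi_\varphi$ is surjective, and
\item[(ii)] for $K=\ker\Phi_\varphi\subset A\otimes P$, the contraction $K\otimes A^*\to P$ is injective.
\end{enumerate}
The good elements form an open subset of the vector bundle associated with $M^*\otimes\Hom(P,Q_0)$. Let $T$ be its complement. In the first two steps we show that $T$ has codimension greater than $\delta$ in every fibre. For this we work over an algebraically closed field $k$, and we regard $\varphi$ as a linear form on $M\otimes P\otimes Q_0^*$.

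\medskip

\noindent
{\em Step 1.} Condition (i) fails if and only if there is a nonzero $y\in B\otimes Q_0^*$ such that $\varphi$ vanishes on $\mu(A,y)\otimes P$, where $\mu(A,y)\subset M\otimes Q_0^*$. Let $U'\subset B$ be the image of $y:Q_0\to B$, of dimension $s\ge1$, and let $U=\{x\in A:\mu(x,U')=0\}$. Then
\[
\dim\mu(A,y)=a-\dim U\ge as/b,
\]
by (\ref{eq:stable}) if $U\neq0$, and because $s\le b$ if $U=0$. Hence $y$ imposes at least $pas/b=as(\nu+c)$ linear conditions on $\varphi$. The tensors $y$ of rank $s$ form a variety of dimension $s(b+q-s)$. The corresponding elements $\varphi$ therefore lie in a subset of codimension at least
\[
as(\nu+c)-s(b+a\nu-s)=s(ac-b+s)>\delta .
\]

\medskip

\noindent
{\em Step 2.} Let $K\subset A\otimes P$ be a subspace of dimension $m$, and assume that the image $P_0$ of $K\otimes A^*\to P$ has dimension $t<ma$. Let $w$ be the dimension of the image $\mu(K,B)$ of the map $B\otimes K\to M\otimes P$. We claim that
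\begin{equation}\label{eq:gain}
aw\ge bt+1.
\end{equation}

Indeed, let $S\subset A\otimes K^*$ be the image of $P^*$, and let $S'\subset B^*\otimes K^*$ be the image of $M^*\otimes P^*$, under the transposes of these two maps. They have dimensions $t$ and $w$, and $S'$ is the image of $M^*\otimes S$. Thus $(S,S')$ is a subrepresentation of $(A,B^*)\otimes K^*$. The latter is a direct sum of copies of one stable representation. It is therefore semistable, which gives $aw\ge bt$. Stable representations are simple objects, with endomorphism ring $k$, in the abelian category of semistable representations of their slope \cite{Ki}. So equality would force $S=A\otimes S_0$ for a subspace $S_0\subset K^*$. An element of $K$ annihilated by $S_0$ then has zero contraction with all of $P^*$, hence is zero. This gives $S_0=K^*$ and $t=ma$, a contradiction, and (\ref{eq:gain}) follows.

The inclusion $K\subset\ker\Phi_\varphi$ means that $\varphi$ vanishes on $\mu(K,B)\otimes Q_0^*$. By (\ref{eq:gain}), it imposes $qw\ge\nu(bt+1)$ conditions. For fixed $t$, the pairs $(P_0,K)$ with $K\subset A\otimes P_0$ depend on at most $tp+mat$ parameters. Hence the elements satisfying (i) but not (ii) lie in a union of subsets of codimension at least
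\[
\nu(bt+1)-tb(\nu+c)-mat=\nu-t(bc+ma)>\delta .
\]

\medskip

\noindent
{\em Step 3.} We now find an element that is good in every fibre. We may replace $R$ by a nonzero finite free $R$-algebra $R'$, because a solution $(P,Q,\varphi)$ over $R'$ gives one over $R$ by restriction of scalars. The pull-back of $T$ to $\mathbb A^n_R$ is defined by finitely many polynomials, of degree at most $e$ say, and in every fibre one of them is nonzero. Such a polynomial does not vanish identically on $k^n$ if the field $k$ has more than $e$ elements. Choose a monic $h\in\ZZ[u]$ of degree $e+1$ which is irreducible modulo each prime number $\le e$, and put $R'=R[u]/(h)$. Then $\dim R'=\delta$, and all residue fields of $R'$ have more than $e$ elements. After replacing $R$ by $R'$, Theorem \ref{thm:GLL} provides $\varphi_0\in M^*\otimes\Hom(P,Q_0)$ which is good in every fibre.

\medskip

\noindent
{\em Step 4.} The map $\Phi_{\varphi_0}$ is surjective, its kernel $K$ is projective of rank $m$, and $K\otimes A^*\to P$ is split injective. Moreover
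\[
K\oplus(A\otimes B^*)^{\oplus\nu}\cong(A\otimes B^*)^{\oplus(\nu+c)}.
\]
By Bass' cancellation theorem \cite{Ba}, stably isomorphic projective modules of rank greater than $\dim R$ are isomorphic. As $m>\delta$, there is an isomorphism $\iota:K\to B^*\otimes Q_1$, where $Q_1=A^{\oplus c}$. Since $M^*\otimes A\to B^*$ is surjective, $\iota$ lifts to an element of
\[
\Hom(K,M^*\otimes A\otimes Q_1)=M^*\otimes\Hom(K\otimes A^*,Q_1).
\]
Since $K\otimes A^*$ is a direct summand of $P$, this element extends to some $\varphi_1\in M^*\otimes\Hom(P,Q_1)$. By construction $\Phi_{\varphi_1}$ restricts to $\iota$ on $K$. Hence $\Phi_\varphi$ is an isomorphism for $Q=Q_0\oplus Q_1$ and $\varphi=(\varphi_0,\varphi_1)$.
\end{proof}

We can now prove our main result. The passage from sheaves to Kronecker modules is in the spirit of \cite{AK}.

\begin{thm}
\label{thm:existence}
Let $R$ be any commutative ring and let $X$ be a curve over $R$ with reduced fibres. Then $X$ carries an Ulrich sheaf. If the fibres are also Gorenstein, for instance smooth or nodal, then $X$ carries an Ulrich bundle.
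\end{thm}

\begin{proof}
The curve $X$ comes by base change from a curve with the same properties over a finitely generated $\ZZ$-algebra, and Ulrich sheaves are preserved by base change. So we may assume that $R$ is noetherian of finite dimension. Since the fibres are reduced, the Stein factorization of $X\to\Spec R$ is finite \'etale over $R$. Replacing $\Spec R$ by its connected components, we may assume that the base and the fibres are connected.

Let $L$ be a power of $\OO_X(1)$ such that $L$ is generated by global sections and $H^1(X_s,L)=H^1(X_s,L^2)=0$ for all $s$. We take
\[
A=B=H^0(L),\qquad M=H^0(L^2),
\]
with $\mu$ the multiplication, and we claim that $\mu$ is stable. Let $C$ be a geometric fibre and let $U,U'\subset H^0(C,L)$ be nonzero subspaces with $U\cdot U'=0$. As $C$ is reduced, $U\cap U'=0$. If (\ref{eq:stable}) failed, we would have $U\oplus U'=H^0(C,L)$. The open subsets on which $U$ and $U'$ generate $L$ would then be nonempty and disjoint and would cover $C$, which is connected. This proves the claim.

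Let $P$, $Q$, $\varphi$ be given by Lemma \ref{lem:linear}. By (\ref{eq:duality}),
\[
\mathrm{Ext}^1(L\otimes_RP,\ \omega\otimes L^{-1}\otimes_RQ)=H^1(\omega\otimes L^{-2})\otimes\Hom(P,Q)=M^*\otimes\Hom(P,Q),
\]
so $\varphi$ defines an extension
\begin{equation}\label{eq:extension}
0\to\omega\otimes L^{-1}\otimes_RQ\to F\to L\otimes_RP\to0.
\end{equation}
The sheaf $F$ is flat over $R$ and has support $X$. It is locally free if $\omega$ is invertible. The cohomology sequence of (\ref{eq:extension}) reads
\[
0\to H^0(F)\to A\otimes P\to B^*\otimes Q\to H^1(F)\to0,
\]
and the middle map is the cup product with $\varphi$, that is, $\pm\Phi_\varphi$. Hence $F$ is acyclic and $F(1)$ is Ulrich.
\end{proof}

\begin{cor}
\label{cor:arithmetic}
Let $R$ be an excellent Dedekind domain, for instance the ring of integers of a number field, and let $X$ be a curve over $R$ whose total space is integral. Then $X$ carries an Ulrich sheaf. If $X$ is regular, it carries an Ulrich bundle.
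\end{cor}

\begin{proof}
By the reduced fibre theorem \cite[Tag 09IL]{St}, there is a finite extension $R\subset R'$ of Dedekind domains such that the normalization $Y$ of $X\times_RR'$ is smooth over $R'$ at the generic points of all fibres. The normal surface $Y$ is Cohen--Macaulay, so its fibres are reduced. The morphism $\pi:Y\to X$ is finite and surjective. Let $F$ be the acyclic sheaf (\ref{eq:extension}) on $Y$. Then $\pi_*F$ is acyclic and flat over $R$, with support $X$. It is a maximal Cohen--Macaulay sheaf, because $F$ is one, and so it is locally free when $X$ is regular.
\end{proof}

Faltings proved that a semistable bundle $V$ on a smooth curve over an algebraically closed field admits a nonzero bundle $W$ with $V\otimes W$ acyclic \cite{Fa}. For stable bundles, one $W$ can be chosen for all the fibres over an affine base.

\begin{prop}
\label{prop:faltings}
Let $X$ be a smooth curve with connected fibres over any ring $R$, and let $V$ be a vector bundle which is stable on every geometric fibre. Then there is a vector bundle $W$ of positive rank on $X$ such that $V\otimes W$ is acyclic.
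\end{prop}

\begin{proof}
Stability is an open condition, so we may again assume that $R$ is finitely generated over $\ZZ$ with connected spectrum. Let $g$ be the genus and $r$ the rank of $V$.

We recall a standard estimate, cf.\ \cite[Chapter 7]{LP}. If $G$ is a stable bundle of rank $r$ and slope $\lambda\ge(r+2)g$ on a geometric fibre, and $S$ is a subbundle of rank $s$ with $0<s<r$, then
\begin{equation}\label{eq:LP}
h^0(S)<s(\lambda+1-g)=\frac sr\,h^0(G).
\end{equation}
If all Harder--Narasimhan slopes of $S$ exceed $2g-2$, this follows from stability and Riemann--Roch. Otherwise $h^0(S)\le(s-1)(\lambda+1)+2g$, because a semistable bundle of slope $\lambda'$ has at most $\max(\lambda'+1,0)$ sections per unit of rank, and (\ref{eq:LP}) follows from $\lambda+1>(s+2)g$.

For a high power $L$ of $\OO_X(1)$, consider the natural pairing of $A=H^0(V\otimes L)$ and $B=H^0(V^*\otimes L)$ into $M=H^0(L^2)$. On a geometric fibre, let $U$ and $U'$ be nonzero orthogonal subspaces, and let $S\subset V$ be the smallest subbundle with $U\subset H^0(S\otimes L)$. Then $U'\subset H^0(S^\perp\otimes L)$, so the rank $s$ of $S$ satisfies $0<s<r$. Applying (\ref{eq:LP}) to $V\otimes L$ and $V^*\otimes L$ gives $\dim U/a<s/r$ and $\dim U'/b<(r-s)/r$. Thus the pairing is stable. Take for $W$ the extension (\ref{eq:extension}) defined by the element $\varphi$ of Lemma \ref{lem:linear}. After tensoring with $V$, the connecting map is the isomorphism $\pm\Phi_\varphi$.
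\end{proof}

\begin{rmk}
For the ring of integers of a number field, Lemma \ref{lem:linear} can also be deduced from the case of a field and Rumely's local--global principle \cite{Ru}, \cite{MB}. That principle requires the Picard groups of finite extensions of $R$ to be torsion, and it is not available even for $R=\mathbb C[t]$.
\end{rmk}

\section{Ulrich bundles of small rank}
\label{sec:small}

We turn to two situations in which the rank can be controlled. The first is that of plane curves, where Schwarzenberger's banded matrix \cite{Sch} gives an explicit answer.

\begin{prop}
\label{prop:plane}
Over any commutative ring $R$, every form $f\in R[x,y,z]$ of degree $d\ge1$ is the pfaffian of an alternating $2d\times2d$ matrix of linear forms.
\end{prop}

\begin{proof}
The case $d=1$ is clear. For $d\ge2$, let $S$ be the $(d+1)\times(d-1)$ matrix whose nonzero entries are $S_{l,l}=x$, $S_{l+1,l}=y$ and $S_{l+2,l}=z$. For $i<j$, let $\Delta_{ij}$ be the minor obtained by deleting the rows $i$ and $j$. Its diagonal term is $x^{i-1}y^{j-i-1}z^{d+1-j}$, and every monomial of degree $d-1$ arises in this way exactly once.

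A term $\pm x^\alpha y^\beta z^\gamma$ of $\Delta_{ij}$ corresponds to a bijection $\tau$ from the columns to the remaining rows, with
\[
\sum_l(\tau(l)-l)=\beta+2\gamma,\qquad\sum_l(\tau(l)-l)^2=\beta+4\gamma.
\]
The first sum is independent of $\tau$, and the second is minimal only for the increasing bijection. Hence all other terms of $\Delta_{ij}$ have larger degree in $z$ than the diagonal one, and the $\Delta_{ij}$ form a basis of the forms of degree $d-1$ over $\ZZ$. For an alternating matrix $C=(c_{ij})$ of size $d+1$, expansion gives
\[
\Pf\begin{pmatrix}C&S\\-S^t&0\end{pmatrix}=\sum_{i<j}\pm c_{ij}\Delta_{ij}.
\]
We can therefore choose linear forms $c_{ij}$ for which this sum is $f$.
\end{proof}

If the coefficients of $f$ generate the unit ideal, the cokernel of the resulting map $\OO_{\PP^2}(-1)^{2d}\to\OO_{\PP^2}^{2d}$ is an Ulrich sheaf on the curve $f=0$.

\medskip

The second situation is that of a curve with a section. Let $R$ be noetherian, let $X$ have reduced Gorenstein fibres, and let $\sigma$ be a section contained in the smooth locus, which we also view as a Cartier divisor. Fix a power $L$ of $\OO_X(1)$ such that $L(-\sigma)$ and $L^2(-\sigma)$ have nonzero $H^0$ and zero $H^1$ on every fibre. Put
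\[
A=H^0(L),\qquad B=H^0(L(-\sigma)),\qquad M=H^0(L^2(-\sigma)).
\]
Through multiplication, an $r\times r$ matrix $\varphi$ with entries in $M^*$ defines $\Phi_\varphi:A^r\to(B^*)^r$. We write $\varphi^t$ for the transposed matrix.

\begin{lem}
\label{lem:modification}
If $\Phi_\varphi$ and $\Phi_{\varphi^t}$ are surjective, then $X$ carries an acyclic vector bundle of rank $2r$ and determinant $\omega^r$.
\end{lem}

\begin{proof}
By (\ref{eq:duality}), $\varphi$ defines an extension
\[
0\to(\omega\otimes L^{-1}(\sigma))^{\oplus r}\to G\to L^{\oplus r}\to0
\]
with connecting map $\pm\Phi_\varphi$. Hence $H^1(G)=0$, and $K=H^0(G)$ is projective of rank $r$ and commutes with base change. The connecting map $B^r\to(A^*)^r$ of the sequence twisted by $-\sigma$ is, up to sign, the dual of $\Phi_{\varphi^t}$. It is injective on each fibre, so $H^0(X_s,G(-\sigma))=0$ for all $s$.

The evaluation $K\to\sigma^*G$ is thus injective on each fibre, and it has a retraction $\sigma^*G\to K$. Let $F$ be the kernel of the resulting surjection $G\to\sigma_*K$. It is a vector bundle with determinant $(\det G)(-r\sigma)=\omega^r$. It is acyclic, since $H^0(G)\to K$ is the identity.
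\end{proof}

For reducible fibres over small fields we need one more observation.

\begin{lem}
\label{lem:trace}
Let $C$ be a geometrically reduced projective curve over a field $k$, and let $L$ be a line bundle on $C$. There is a linear form $\varphi$ on $H^0(L^2)$ such that $(u,v)\mapsto\varphi(uv)$ is nondegenerate on $H^0(L)$.
\end{lem}

\begin{proof}
Closed points with separable residue field are dense in $C$. Choose finitely many such points $x_i$, with residue fields $k_i$, and trivializations of $L$ at them, so that $H^0(L)\to\bigoplus k_i$ is injective. For $\lambda_i\in k_i$, put $\varphi(f)=\sum_i\mathrm{Tr}_{k_i/k}(\lambda_if(x_i))$. Let $\lambda_{ij}\in\bar k$ be the conjugates of $\lambda_i$. By the Cauchy--Binet formula, the discriminant of our bilinear form is
\[
\sum_ID_I^2\prod_{(i,j)\in I}\lambda_{ij},
\]
where the $D_I$ are the maximal minors of the evaluation matrix over $\bar k$. This is a nonzero polynomial of degree at most one in each $\lambda_{ij}$, which proves the lemma for infinite $k$.

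If $k=\mathbb F_q$ and $e_i=[k_i:k]$, then $\lambda_{ij}=\lambda_i^{q^j}$ with $0\le j<e_i$. This substitution takes distinct squarefree monomials to distinct monomials. We obtain a nonzero polynomial whose degree in $\lambda_i$ is at most $1+q+\dots+q^{e_i-1}<q^{e_i}$, so it does not vanish identically on $\prod k_i$.
\end{proof}

\begin{thm}
\label{thm:small}
Let $R$ be a noetherian ring of finite dimension $\delta\ge1$, and let $X$ be a curve over $R$ with reduced Gorenstein fibres and a section contained in the smooth locus. Assume that either
\begin{enumerate}
\item[(a)] all fibres are integral, or
\item[(b)] $R$ is a domain, $\delta=1$, and the generic fibre is geometrically integral.
\end{enumerate}
Then $X$ carries an Ulrich bundle of rank $2\delta$ with determinant $\omega^\delta(2\delta)$.
\end{thm}

\begin{proof}
Take $r=\delta$. Let $T$ be the closed set of matrices $\varphi$ for which $\Phi_\varphi$ or $\Phi_{\varphi^t}$ is not surjective. By Lemma \ref{lem:modification}, it is enough to check that Theorem \ref{thm:GLL} applies to $T$.

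Consider first an integral fibre, and put $a=h^0(X_s,L)$. We use the usual count for pairings without zero divisors, cf.\ \cite{Ei}. The map $\Phi_\varphi$ fails to be surjective when there is a nonzero $y\in B^r$ with
\[
\sum_j\varphi_{ji}(xy_j)=0\qquad\text{for all $x\in A$ and $1\le i\le r$.}
\]
The map $x\mapsto(xy_1,\dots,xy_r)$ is injective, so these are $ra$ independent conditions on $\varphi$. The class of $y$ varies in a projective space of dimension $r(a-1)-1$. The same holds for $\varphi^t$, and so $T_s$ has codimension at least $r+1>\delta$. In particular there is a rational point outside $T_s$ if $k(s)$ is infinite. If $k(s)=\mathbb F_q$, the proportion of rational points which lie in $T_s$ is at most
\[
2\,\frac{q^{r(a-1)}-1}{q-1}\,q^{-ra}<2q^{-r}\le1 .
\]
This settles case (a).

In case (b) we have $r=1$, and only finitely many fibres fail to be integral. On each of them, restrict the linear form of Lemma \ref{lem:trace} to $H^0(X_s,L^2(-\sigma))$. This gives a rational point outside $T_s$, so $T_s$ is a proper closed subset of its fibre. After pulling back to $\mathbb A^n_R$, the set $T$ is the union of these finitely many subsets and of the part over the integral fibres, and each of these has dimension less than $n$.
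\end{proof}

\begin{rmk}
Case (b) covers every regular semistable model of a smooth geometrically connected curve with a rational point over a number field. Rank two cannot be improved. The Weierstrass model of an elliptic curve over $\QQ$ with trivial Mordell--Weil group satisfies (a), and already its generic fibre has no acyclic line bundle. We do not know whether rank two suffices on every regular arithmetic surface.
\end{rmk}

\section{Obstructions}
\label{sec:lower}

Here we work over $\mathbb C$ with a smooth family of curves $f:X\to Y$ over a smooth variety, and we put $\psi=c_1(\omega)$. A flat sheaf $F$ which is acyclic on every fibre is locally free and satisfies $Rf_*F=0$. By the Grothendieck--Riemann--Roch theorem,
\begin{equation}\label{eq:GRR}
f_*\Big(\ch(F)\,\frac{\psi}{e^\psi-1}\Big)=0\quad\text{in }H^*(Y,\QQ).
\end{equation}

We first show that the base in Theorem \ref{thm:existence} cannot be taken projective. The argument is a relative form of the use of Bogomolov's inequality by Beauville and Anghel, see \cite{An}.

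\begin{prop}
\label{prop:kodaira}
Assume that $Y$ is a projective curve, that the fibres are connected and that $\psi^2>0$, as in Kodaira's examples \cite{Ko}. Then no nonzero vector bundle on $X$ is acyclic on every fibre.
\end{prop}

\begin{proof}
Suppose that $F$ is such a bundle, of rank $n$. On every fibre it is semistable of slope $g-1$. The relative Bogomolov inequality \cite{Mo}, valid for bundles semistable on a smooth fibre, gives $\ch_2(F)\le c_1(F)^2/2n$. The class $D=c_1(F)-n\psi/2$ has degree zero on the fibres, so $D^2\le0$ by the Hodge index theorem. Then (\ref{eq:GRR}) gives the contradiction
\[
0=\ch_2(F)-\frac{c_1(F)\psi}{2}+\frac{n\psi^2}{12}\le\frac{D^2}{2n}-\frac{n\psi^2}{24}<0.\qedhere
\]
\end{proof}

Over an affine base, (\ref{eq:GRR}) still forces the rank to be large.

\begin{thm}
\label{thm:lower}
Let $r\ge1$ and $\delta\ge8r+3$. There is a smooth affine complex variety $Y$ of dimension $\delta$ and a smooth curve $X$ over $Y$, with connected fibres and a section, which has no Ulrich bundle of rank at most $r$ for any polarization.
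\end{thm}

\begin{proof}
All cohomology is taken with rational coefficients. Put $\kappa_j=f_*\psi^{j+1}$, and write $\sigma$ also for the class of the section. A class on $Y$ is \emph{decomposable} if it is a sum of products of two classes of positive degree.

\medskip

\noindent
{\em Step 1.} We construct a family with the following properties:
\begin{enumerate}
\item[(i)] every class of degree at most $2r$ on $X$ is a polynomial in $\psi$ and $\sigma$ with coefficients in $f^*H^*(Y)$;
\item[(ii)] $\kappa_j$ is not decomposable for $1\le j\le4r+1$.
\end{enumerate}
By the theorems of Madsen--Weiss \cite{MW} and Looijenga \cite{Lo}, the ring $H^*(\mathcal M_{g,l})$ agrees with the polynomial ring $\QQ[\psi_1,\dots,\psi_l,\kappa_1,\kappa_2,\dots]$ in a range of degrees which tends to infinity with $g$. Let $Y_0\subset\mathcal M_{g,1}$ be the smooth quasi-projective variety of pointed curves without automorphisms, and let $X_0$ be its universal curve. The complements of $Y_0$ in $\mathcal M_{g,1}$ and of $X_0\setminus\sigma$ in $\mathcal M_{g,2}$ have codimension at least $g-2$. For $g$ large, $X_0\to Y_0$ therefore satisfies (ii). It satisfies (i) by the Gysin sequence
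\[
H^{i-2}(Y_0)\to H^i(X_0)\to H^i(X_0\setminus\sigma).
\]

By Jouanolou's lemma \cite{Jo}, there is a smooth affine variety $Y_1$ which is a bundle of affine spaces over $Y_0$. Let $Y$ be a general linear section of $Y_1$ of dimension $\delta$, and let $X$ be the pull-back of $X_0$. By the Lefschetz theorem for quasi-projective varieties \cite{HL}, the map $Y\to Y_0$ is $\delta$-connected. So is $X\to X_0$, since $X_0\to Y_0$ is a fibre bundle. Both maps induce isomorphisms on cohomology in degrees less than $\delta$, and (i) and (ii) follow.

\medskip

\noindent
{\em Step 2.} Suppose that $F$ is an acyclic bundle on $X$ of rank $n$, with $1\le n\le r$. Let $\Lambda\subset H^*(Y)$ be the subalgebra generated in degrees at most $2r$. Let $I$ be the ideal of the subalgebra $\Lambda[\psi,\sigma]\subset H^*(X)$ generated by the elements of $\Lambda$ of positive degree. We have $\sigma\psi=-\sigma^2=f^*(\sigma^*\psi)\cdot\sigma\in I$. By (i), there are rational numbers $a_i$ with $c_i(F)\equiv a_i\psi^i$ modulo $I$ and $\sigma$. Let $\alpha_1,\dots,\alpha_n\in\mathbb C$ have elementary symmetric functions $a_1,\dots,a_n$, and write
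\[
\Big(\sum_{i=1}^ne^{\alpha_it}\Big)\frac{t}{e^t-1}=\sum_{j\ge0}\gamma_jt^j .
\]
For $j\ge2$, the component of degree $2j$ of $\ch(F)\psi/(e^\psi-1)$ is congruent to $\gamma_j\psi^j$ modulo $I$.

For $j\ge r+2$, the map $f_*$ sends elements of $I$ of degree $2j$ to decomposable classes. Indeed, such an element is a sum of terms $f^*\lambda\cdot\beta$, where $\lambda\in\Lambda$ has positive degree and $\beta$ is a monomial in $\psi$ and $\sigma$. The image of this term is $\lambda\cdot f_*\beta$. It is zero if $\beta=1$, and it is decomposable if $\deg\beta>2$. If $\deg\beta=2$, then $\lambda$ has degree $2j-2>2r$ and is itself decomposable. Hence (\ref{eq:GRR}) shows that $\gamma_j\kappa_{j-1}$ is decomposable, and (ii) gives
\[
\gamma_j=0\qquad\text{for }r+2\le j\le4r+2 .
\]

\medskip

\noindent
{\em Step 3.} Put $q(t)=\sum_{j\le r+1}\gamma_jt^j$. By Step 2, the function
\[
u(t)=t\sum_{i=1}^ne^{\alpha_it}-q(t)(e^t-1)
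\]
vanishes to order at least $4r+4$ at $t=0$. It is annihilated by the operator
\[
\partial_t^{\,r+2}(\partial_t-1)^{r+2}\prod_{i=1}^n(\partial_t-\alpha_i)^2,
\]
whose order is at most $4r+4$. Hence $u=0$. However, distinct exponentials are linearly independent over $\mathbb C[t]$, and the coefficient of $e^{0\cdot t}$ in $u$ is a polynomial with constant term $q(0)=n\neq0$. This contradiction ends the proof.
\end{proof}

\section{Chow forms over the integers}
\label{sec:chow}

Let $C\subset\PP^N_\QQ$ be a geometrically integral curve of degree $d$, and let $X$ be its closure in $\PP^N_\ZZ$. The Chow form $\Ch_C(u,v)$ is the irreducible polynomial of bidegree $(d,d)$ in the coefficients of two linear forms which vanishes when $u$ and $v$ have a common zero on $C$. We normalize it, up to sign, to have coprime integer coefficients. Applied to our sheaves, the B\'ezout construction of \cite{ES03} gives formulas with no denominators and no extra constant factor.

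\begin{cor}
\label{cor:chow}
For some $r\ge1$ there is a matrix $\mathsf B$ of size $rd$, whose entries are integer linear forms in the Pl\"ucker coordinates of $u\wedge v$, such that $\det\mathsf B=\pm\Ch_C^{\,r}$. If $X$ has reduced Gorenstein fibres and a section contained in its smooth locus, then $\mathsf B$ can be taken alternating of size $2d$, with $\Pf\mathsf B=\pm\Ch_C$.
\end{cor}

\begin{proof}
Let $F(1)$ be an Ulrich sheaf on $X$ given by Corollary \ref{cor:arithmetic}, of rank $r$. On each fibre, $F(1)$ is globally generated and $H^1(F(1))=H^0(F(-1))=0$. So $H^1(F(-1))$ and $H^0(F(1))$ are free of rank $rd$ and commute with base change. Fix an affine covering, and let $\xi$ be a \v Cech $1$-cocycle of $F(-1)$. Since $F$ is acyclic, there are unique $0$-cochains $\alpha$, $\beta$ of $F$ with $u\xi=\partial\alpha$ and $v\xi=\partial\beta$. Setting $\mathsf B(u,v)\xi=v\alpha-u\beta$ defines a map
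\[
\mathsf B(u,v):H^1(F(-1))\to H^0(F(1)).
\]
It is bilinear and alternating in $(u,v)$, independent of the covering, and compatible with base change.

Consider a geometric fibre. If $u$ and $v$ have no common zero on it, then $\mathsf B(u,v)$ is, up to sign, the inverse of the connecting isomorphism of the Koszul sequence $0\to F(-1)\to F^{\oplus2}\to F(1)\to0$. If they have a common zero, then all sections in the image of $\mathsf B(u,v)$ vanish there, so $\mathsf B(u,v)$ is not surjective. In characteristic zero this gives $\det\mathsf B=c\,\Ch_C^{\,r}$ with $c\in\QQ^*$, by comparing degrees. In characteristic $p$ it shows that $p$ does not divide $\det\mathsf B$. Hence $c=\pm1$.

Under the additional hypotheses, Theorem \ref{thm:small} allows us to take $F$ locally free of rank two with $\det F=\omega$. The wedge product and duality identify $H^0(F(1))$ with $H^1(F(-1))^*$, so $\mathsf B(u,v)$ becomes a bilinear form. We may check that it is alternating over $\QQ$, using a covering of $C$ by two affine open sets. Then $u\xi=\alpha_1-\alpha_0$ and $v\xi=\beta_1-\beta_0$, and these two sections have zero wedge product. It follows that
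\[
(v\alpha_0-u\beta_0)\wedge\xi=\alpha_0\wedge(\beta_1-\beta_0)-\beta_0\wedge(\alpha_1-\alpha_0)=\alpha_1\wedge\beta_1-\alpha_0\wedge\beta_0
\]
is a coboundary. Thus $\mathsf B$ is alternating, and $(\Pf\mathsf B)^2=\pm\Ch_C^{\,2}$ gives $\Pf\mathsf B=\pm\Ch_C$.
\end{proof}

\end{document}
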